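# TAILS OF THE STATIONARY DISTRIBUTION IN FLUID-STABLE QUEUEING NETWORKS

Claude

*Autonomous unpublished manuscript*

We determine the tail of the stationary queue length in a multiclass queueing network whose fluid model is stable. For Poisson arrivals and arbitrary service times with finite means, it agrees with a Pollaczek–Khinchine tail up to constant factors in value and argument. For regularly varying tails we prove the principle of a single big jump, and we find the exact constant whenever the response to one long service has a fluid limit. No monotonicity is required. Examples include the Rybko–Stolyar network and polling systems with limited service.

*AMS subject classifications.* Primary 60K25; secondary 60F10, 90B15.

*Key words and phrases.* Multiclass network, fluid model, heavy tails, exponential ergodicity, polling.

**1. Introduction and main results.** The stability of a multiclass queueing network is usually proved by showing that a deterministic fluid model drains. In applications one also needs the probability that the stable network is heavily congested. We show how this probability may be estimated from fluid stability and the distributions of the interarrival and service times.

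We use a model which covers both networks and polling systems. Let $I$ be a finite set of *activities*. For each $i\in I$, let $\{\xi_{i,n}\}_{n\ge1}$ be i.i.d. strictly positive random variables with distribution function $F_i$ and finite mean $m_i$. Let $\{\Delta_{i,n}\}_{n\ge1}$ be i.i.d. vectors taking finitely many values in $\mathbb Z^K$, with mean $\delta_i$. All these sequences are independent.

A state is a pair $z=(y,R)$. The *configuration* $y$ belongs to a countable set, and determines a queue length vector $Q\in\mathbb Z_+^K$ and speeds $r_i(y)\in[0,1]$. The residual time $R_i>0$ decreases at speed $r_i(y)$. When it reaches zero for the $n$th time, activity $i$ *completes*: the vector $\Delta_{i,n}$ is added to $Q$, and the value $\xi_{i,n}$ is *drawn* as the new $R_i$. The new configuration is chosen by a fixed, possibly randomized, rule. This rule uses only the old configuration, the set of completing activities and their increments $\Delta$.

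This defines a right-continuous strong Markov process $Z(t)=(Y(t),R(t))$. Write $|\cdot|$ for the $\ell_1$ norm, and put
$$\|z\|=1+|Q|+|R|.$$
Let $N_i(t)$ count the completions of $i$ in $(0,t]$, and let $\Theta_i(t)=\int_0^t r_i(Y(s))\,ds$. Throughout, $\pi$ is an arbitrary stationary distribution of $Z$ (see [6, 7] for existence), and $\lambda_i=\mathbf E_\pi N_i(1)$.

By a *network* we mean an open multiclass network with renewal arrivals, Markov routing and a head-of-the-line discipline of the above form, in which every class is visited. Its activities are the arrival streams, which have speed 1, and the classes. The disciplines include FIFO, static priorities and head-of-the-line processor sharing.

We need two notions of fluid stability. The weaker one is the usual consequence of the stability of almost sure fluid limits [7, 8].

**(A)** For some $T>0$, $\ \mathbf P_z\big(\|Z(T\|z\|)\|>\|z\|/2\big)\to0$ as $\|z\|\to\infty$.

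For the stronger one, define a *run* to be a trajectory generated by an initial state, deterministic values of the $\xi_{i,n}$ and $\Delta_{i,n}$, and any possible outcomes of the randomization. A sequence of runs $Z^k$ with scales $x_k\to\infty$ is *regular* if $\|Z^k(0)\|=O(x_k)$ and, for all $i$ and $L$,
$$\max_{l\le Lx_k}\Big|\sum_{n\le l}(\xi^k_{i,n}-m_i,\ \Delta^k_{i,n}-\delta_i)\Big|=o(x_k).\tag{1}$$
Along a subsequence, $x_k^{-1}(Q^k(x_kt),\Theta^k(x_kt),R^k(0))$ then converges locally uniformly to a *fluid path* $(q(t),\tau(t),v)$, and
$$q(t)=q(0)+\sum_i\frac{\delta_i}{m_i}(\tau_i(t)-v_i)^+,\qquad \frac{R_i^k(x_kt)}{x_k}\to(v_i-\tau_i(t))^+\tag{2}$$
(see the Appendix).

**(B)** For some $t_0$, every fluid path with $v=0$ and $|q(0)|\le1$ has $q(t)=0$ for $t\ge t_0$ and $\tau_i(t_0)>0$ for all $i$.

Lemma 2 shows that (B) implies (A). In a network, fluid paths with $v=0$ solve the usual fluid model equations of the discipline, since the derivation of those equations [6, 7] uses only sample path identities and (1). Also, every activity works at a positive rate once the fluid has drained. Hence *(B) holds for every network whose fluid model is stable in the usual sense*. Subcritical FIFO networks of Kelly type are examples, as are subcritical re-entrant lines under first-buffer-first-served or last-buffer-first-served priorities [6].

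Write $\bar F_i=1-F_i$. Define the integrated tail distributions $G_i$, and the function $\bar G$, by
$$\bar G_i(x)=\frac1{m_i}\int_x^\infty\bar F_i(y)\,dy,\qquad \bar G=\sum_i\bar G_i .$$
We begin with a preliminary estimate.

THEOREM 1. (i) *For all $i$ and $x\ge0$, $\ \pi(R_i>x)\ge\lambda_im_i\bar G_i(x)$.*

(ii) *Suppose that (A) holds. For every $p>0$ there is a constant $C$ such that*
$$\pi(\|Z\|>x)\le Cx^{-p}\int_0^xy^{p-1}\bar G(y)\,dy,\qquad x\ge1.\tag{3}$$
*For any real $r>0$, we have $\mathbf E_\pi\|Z\|^r<\infty$ if every $F_i$ has a finite moment of order $r+1$. The converse holds if all $\lambda_i>0$.*

For our first main result, let $\bar F$ be a distribution tail which is regularly varying with index $-\alpha<-1$, and assume that
$$\bar F_i(x)/\bar F(x)\to c_i\in[0,\infty)\qquad\text{for all }i.\tag{4}$$
Put $H(x)=\int_x^\infty\bar F(y)\,dy$. Let $J(t,u)$ be the number of values exceeding $u$ which are drawn in $(0,t]$.

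Given $i$, let $z[b]$ be the state $z$ with $R_i$ replaced by $b$. A continuous, possibly random, function $q^i$ is the *response* to activity $i$ if, for all $z$ and $t$, the law of $Q(bt)/b$ under $\mathbf P_{z[b]}$ converges to that of $q^i(t)$ as $b\to\infty$. If all fluid paths with $q(0)=0$ and $v=e_i$ (the $i$th unit vector) have the same component $q$, then this is the response, by the strong law of large numbers.

THEOREM 2. (i) *Suppose that (A) and (4) hold. Then $\pi(\|Z\|>x)=O(H(x))$, and*
$$\lim_{L\to\infty}\limsup_{x\to\infty}\frac{\mathbf P_\pi\big(\|Z(Lx)\|>x,\ J(Lx,x/L)\ne1\big)}{H(x)}=0.\tag{5}$$

(ii) *Suppose also that each activity with $c_i>0$ has a response $q^i$. Let $g:\mathbb R_+^K\to\mathbb R_+$ be continuous and positively homogeneous of degree 1. Then*
$$\lim_{x\to\infty}\frac{\pi(g(Q)>x)}{H(x)}=\alpha\sum_{i:\,c_i>0}\lambda_ic_i\,\mathbf E\int_0^\infty g(q^i(t))^{\alpha-1}\,dt<\infty.\tag{6}$$

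Our second main result makes no assumption on the shape of the tails. Let $W_i$ have the compound geometric distribution $\sum_{n\ge1}2^{-n}G_i^{*n}$, and put
$$\Psi(x)=\sum_i\mathbf P(W_i>x).$$
For nonincreasing functions, write $f_1\preceq f_2$ if there is a constant $C$ such that $f_1(Cx)\le Cf_2(x)$ for all large $x$.

THEOREM 3. *Suppose that (B) holds.*

(i) *We have $\pi(\|Z\|>x)\preceq\Psi(x)$. In particular, $\pi$ has an exponential tail if every $F_i$ does.*

(ii) *For a network with Poisson arrivals,*
$$\Psi(x)\preceq\pi(|Q|>x)\preceq\Psi(x).\tag{7}$$

(iii) *Suppose that all $F_i$ are exponential, that the Markov chain $Y$ is irreducible, and that only finitely many configurations share any value of $Q$. Then $Y$ is exponentially ergodic.*

If $G_i$ is subexponential, then $\mathbf P(W_i>x)\sim2\bar G_i(x)$. So (7) extends Veraverbeke's theorem [20], up to constants, to every network with Poisson arrivals and a stable fluid model. It applies, for instance, to lognormal and Weibull service times.

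We now compare these results with earlier work. For general fluid-stable networks, the best estimate known to us is that of Dai and Meyn [8]: for integer $r$, moments of order $r+1$ of the interarrival and service times give moments of order $r$ of the queue lengths. This does not identify the tail.

Exponential bounds are known for generalized Jackson networks [16, 18] and for Markovian networks with a suitable Lyapunov function [4]. Gamarnik and Meyn [15] considered the conjecture that they always follow from fluid stability. They disproved it for stability of the almost sure fluid limits, using a specially constructed randomized policy. Theorem 3 proves it for stability of the fluid model equations, which is the hypothesis normally verified.

For heavy tails, exact asymptotics are known for monotone-separable networks and, in particular, for generalized Jackson networks. See Baccelli and Foss [2] and Baccelli, Foss and Lelarge [3] for the time needed to empty the network, and Foss, Miyazawa and Yuan [12] for the busy period. The idea of reading the constant from a fluid model with one long service is found in that work. Its upper bounds rest on monotonicity, which multiclass networks generally lack. For polling systems, transform methods give the asymptotics under gated or exhaustive service [5], and for two queues of which one is exhaustive and one is 1-limited [10]. Example 2 treats limited service at any number of queues.

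We borrow two further ideas. Gamarnik [14] showed that fluid stability keeps queues bounded under deterministic input with bounded bursts. Lemma 3 is a quantitative version which allows arbitrary bursts. Comparison of a centered random walk with lines of small slope, to obtain bounds that are uniform over random times, is used by Foss, Palmowski and Zachary [13].

Section 2 contains the proofs. Section 3 evaluates (6) in two models and discusses the hypotheses. The Appendix records two elementary facts.

**2. Proofs.** The letters $c,C$ denote positive constants which may change from line to line. In every run,
$$Q(t)=Q(0)+\sum_i\sum_{n\le N_i(t)}\Delta_{i,n},\qquad R_i(t)=R_i(0)+\sum_{n\le N_i(t)}\xi_{i,n}-\Theta_i(t).\tag{8}$$
Let $\nu_i(t)=\min\{n:\xi_{i,1}+\dots+\xi_{i,n}>t\}$. Since speeds are at most 1,
$$N_i(t)\le\nu_i(t),\qquad \mathbf P(\nu_i(t)>n)\le e^t(\mathbf Ee^{-\xi_{i,1}})^n\le e^{t-cn}.\tag{9}$$
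Hence every moment of $\nu_i(t)/(1+t)$ is bounded in $t$.

An integrable difference of two identically distributed random variables has mean zero, as one sees by truncating both. So (8) and Wald's identity give
$$\sum_i\lambda_i\delta_i=0,\qquad \lambda_im_i=\mathbf E_\pi r_i(Y).\tag{10}$$
In a network, the $\lambda_i$ therefore solve the traffic equations.

Let $t_{i,n}$ be the $n$th completion time of $i$. The value $\xi_{i,n}$ is independent of $t_{i,n}$ and the other coordinates of $Z(t_{i,n})$. Campbell's formula thus gives, for $f\ge0$,
$$\mathbf E_\pi\sum_nf(t_{i,n},Z(t_{i,n}))=\lambda_i\int_0^\infty ds\int\pi_i(dz)\int F_i(db)\,f(s,z[b]),\tag{11}$$
where $\pi_i$ is the Palm distribution of the state at completions of $i$.

With $T$ taken from (A), or later from Lemma 2, we divide time into blocks by
$$s_0=0,\qquad y_n=\|Z(s_n)\|,\qquad s_{n+1}=s_n+Ty_n.\tag{12}$$

Fix $p>0$. For $x\ge1$ and $u\in(0,\infty]$, put
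$$\phi(y)=y\min\{1,(y/x)^p\},\qquad h(x,u)=x^{-p}+\sum_i\mathbf E[\phi(\xi_{i,1});\ \xi_{i,1}\le u].$$
Let $\zeta_u$ be the first time at which a value exceeding $u$ is drawn.

LEMMA 1. *Suppose that (A) holds. There is a constant $C$, independent of $z,t,x$ and $u$, such that*
$$\mathbf E_z\int_0^{t\wedge\zeta_u}\mathbf I(\|Z(s)\|>x)\,ds\le C\phi(\|z\|)+Ch(x,u)\,(t+\|z\|).\tag{13}$$

PROOF. Write $y=\|z\|$ and $h=h(x,u)$. The function $\phi$ is increasing, $\phi(y/2)\le\phi(y)/2$, and $\phi(wy)\le w^{p+1}\phi(y)$ for $w\ge1$.

Consider the first block. For $s\le Ty$ with $s<\zeta_u$, we have $\|Z(s)\|\le S:=U+\sum_i\Xi_i$, where
$$U=y+C\sum_i\nu_i(Ty),\qquad \Xi_i=\max_{n\le\nu_i(Ty)}\xi_{i,n}\mathbf I(\xi_{i,n}\le u).$$
Moreover,
$$\phi(S)\le C(U/y)^{p+1}\phi(y)+C\sum_i\phi(\Xi_i).\tag{14}$$
All moments of $U/y$ are bounded uniformly in $z$. Bounding the maximum by a sum and using Wald's identity gives $\mathbf E\phi(\Xi_i)\le Cyh$.

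If $S>x$, then $\phi(S)=S\ge y$. The time spent above $x$ before $s_1\wedge\zeta_u$ is thus at most $T\phi(S)$, so that
$$\mathbf E_z\int_0^{s_1\wedge\zeta_u}\mathbf I(\|Z(s)\|>x)\,ds\le C\phi(y)+Cyh.\tag{15}$$

By (14) and the Cauchy–Schwarz inequality,
$$\mathbf E_z[\phi(y_1);\ s_1<\zeta_u]\le\big(\tfrac12+C\,\mathbf P_z(y_1>y/2)^{1/2}\big)\phi(y)+Cyh.$$
By (A), the coefficient of $\phi(y)$ is at most $3/4$ once $y$ exceeds some constant $y_*$. For $y\le y_*$ we have $\phi(y)\le y_*^pyx^{-p}\le Cyh$. Hence, for all $z$,
$$\mathbf E_z[\phi(y_1);\ s_1<\zeta_u]\le\tfrac34\phi(y)+Cyh.\tag{16}$$

Now put $a_n=\mathbf E_z[\phi(y_n);\ s_n<t\wedge\zeta_u]$ and $b_n=\mathbf E_z[y_n;\ s_n<t]$. The strong Markov property and (16) give $a_{n+1}\le\frac34a_n+Chb_n$. Therefore
$$\sum_na_n\le4\phi(y)+Ch\sum_nb_n.$$
By (12), followed by (8), (9) and Wald's identity,
$$T\sum_nb_n\le t+T\,\mathbf E_z\sup_{s\le t}\|Z(s)\|\le C(t+y).$$
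Finally, (15) applied to each block bounds the left side of (13) by $C\sum_n(a_n+hb_n)$. □

PROOF OF THEOREM 1. At most one completion of $i$, at a time $s\le t$, can draw a value exceeding $x+t-s$. If one does, then $R_i(t)>x$. By (11), $\pi(R_i>x)\ge\lambda_i\int_0^t\bar F_i(x+s)\,ds$. Letting $t\to\infty$ gives (i).

For (ii), take $u=\infty$ in (13), divide by $t$ and let $t\to\infty$. The time averages are bounded by 1, so stationarity and Fatou's lemma give $\pi(\|Z\|>x)\le Ch(x,\infty)$. For every $b>0$,
$$x^{-p}\int_0^xy^{p-1}(b-y)^+dy\ge\frac b{2p}\Big(\frac{x\wedge(b/2)}x\Big)^p\ge c\,\phi(b).$$
Integrate this against $F_i(db)$. Since the integral in (3) is bounded away from zero for $x\ge1$, we obtain (3).

For $p>r$, (3) and Fubini's theorem give $\mathbf E_\pi\|Z\|^r\le1+C\int_0^\infty y^{r-1}\bar G(y)\,dy$. This is finite under the stated moment condition. The converse follows from (i). □

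PROOF OF THEOREM 2. Fix $p>\alpha$. Karamata's theorem gives $x\bar F(x)\sim(\alpha-1)H(x)$. Together with (3), it also gives
$$\pi(\|Z\|>y)\le CH(y),\qquad y\ge0.\tag{17}$$
Fix $L>1$, and write $u=x/L$ and $J=J(Lx,u)$.

We first treat the event $J=0$. By stationarity, the function $\chi(t)=\mathbf P_\pi(\|Z(t)\|>x,\ \zeta_u>t)$ is nonincreasing. So $\chi(Lx)$ is at most the average of $\chi$ over $[0,Lx]$. Applying Lemma 1 to initial states with $\|z\|\le Lx$, we get
$$\chi(Lx)\le\pi(\|Z\|>Lx)+\frac C{Lx}\mathbf E_\pi\phi(\|Z\|\wedge Lx)+Ch(x,x/L).$$
Now $\phi'(y)\le(p+1)\min\{1,(y/x)^p\}$. Hence (4), (17) and Karamata's theorem yield
$$\limsup_{x\to\infty}\frac{\chi(Lx)}{H(x)}\le CL^{1-\alpha}+\frac CL\int_0^L(1\wedge w^p)w^{1-\alpha}dw+CL^{\alpha-p-1},$$
with $C$ independent of $L$. The right side tends to zero as $L\to\infty$.

We next treat $J\ge2$. By (9), there is $C_L$ such that $\mathbf E[\sum_i\nu_i(Lx);\ \max_i\nu_i(Lx)>C_Lx]$ is exponentially small in $x$. Let $J'$ count the pairs $(i,n)$ with $n\le C_Lx$ and $\xi_{i,n}>u$. Independence gives $\mathbf EJ'(J'-1)\le(\mathbf EJ')^2=O(H(x)^2)$. Thus, for fixed $L$,
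$$\mathbf E_\pi[J;\ J\ge2]=o(H(x)).\tag{18}$$
This proves (i).

For (ii), we may rescale $g$ so that $g(q)\le|q|$. By (5) and (18),
$$\lim_{L\to\infty}\limsup_{x\to\infty}\frac{\big|\pi(g(Q)>x)-\mathbf E_\pi[J;\ g(Q(Lx))>x]\big|}{H(x)}=0.\tag{19}$$
By (11) and the strong Markov property,
$$\mathbf E_\pi[J;\ g(Q(Lx))>x]=x\sum_i\lambda_i\int_{(1/L,\infty)}\psi_{i,x}(w)\,F_i(x\,dw),\tag{20}$$
where
$$\psi_{i,x}(w)=w\int\pi_i(dz)\int_0^{L/w}\mathbf P_{z[wx]}\big(g(Q(wxt))>x\big)\,dt\le L.$$

The finite measures $F_i(x\,dw)/\bar F(x)$ converge weakly on $(1/L,\infty)$ to $c_i\alpha w^{-\alpha-1}dw$. In particular, the terms with $c_i=0$ are $o(H(x))$.

Let $c_i>0$. All but countably many $w$ satisfy $\int_0^\infty\mathbf P(wg(q^i(t))=1)\,dt=0$. For such $w$, and any $w_x\to w$, the definition of the response and bounded convergence give
$$\psi_{i,x}(w_x)\to w\int_0^{L/w}\mathbf P\big(wg(q^i(t))>1\big)\,dt.$$
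By the extended continuous mapping theorem, (20) divided by $H(x)$ converges to
$$\alpha(\alpha-1)\sum_{i:\,c_i>0}\lambda_ic_i\int_{1/L}^\infty w^{-\alpha}\int_0^{L/w}\mathbf P\big(wg(q^i(t))>1\big)\,dt\,dw.$$
As $L\to\infty$, this increases to the right side of (6), by monotone convergence and integration over $w$. Now (19) gives the limit in (6), and (17) shows that it is finite. □

The proof of Theorem 3 rests on a pathwise bound. For a run and $s\le t$, put
$$D(s,t)=\max_i\ \max_{N_i(s)\le l\le N_i(t)}\Big|\sum_{n=N_i(s)+1}^l(\xi_{i,n}-m_i,\ \Delta_{i,n}-\delta_i)\Big|.$$
If $i$ completes $n_i\ge1$ times in $(s,t]$, the first $n_i-1$ values drawn there sum to at most $t-s$. So $(n_i-1)m_i\le t-s+D(s,t)$. Also, each value drawn there is at most $m_i+2D(s,t)$. It follows that
$$\|Z(t)\|\le\|Z(s)\|+C\big(1+t-s+D(s,t)\big).\tag{21}$$

LEMMA 2. *Suppose that (B) holds. There are $T,\varepsilon,x_*>0$ such that every run with $x=\|Z(0)\|\ge x_*$ and $D(0,Tx)\le\varepsilon x$ satisfies $\|Z(Tx)\|\le x/2$. Moreover, (A) holds.*

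PROOF. We first claim that, for some $L$, every fluid path with $|q(0)|+|v|\le1$ has $\tau_i(L)\ge v_i$ for all $i$.

If not, then for some $i$ and infinitely many $k$ there is such a path with $\tau_i(kt_0)<1$. Choose an approximating run, of scale $x_k\ge k$, such that $\|Z(0)\|\le2x_k$ and $\Theta_i(kt_0x_k)\le2x_k$, and such that the centered sums in (1) have norm at most $x_k$ for $l\le k^2x_k$. With the new scales $kx_k$ these runs form a regular sequence. Any limit has $q(0)=0$, $v=0$ and $\tau_i(t_0)=0$. This contradicts (B) and proves the claim.

For a path as in the claim, (2) gives $|q(L)|\le1+CL$. Runs restarted at time $Lx_k$ are again regular, and by (2) their limit has $v=0$. After rescaling, (B) gives $q(T)=0$ for $T=L+t_0(1+CL)$. Consequently,
$$\|Z^k(Tx_k)\|=o(x_k)\quad\text{for every regular sequence with }x_k=\|Z^k(0)\|.\tag{22}$$
The strong law of large numbers now gives (A).

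If no $\varepsilon$ and $x_*$ had the stated property, there would be runs with $x_k=\|Z^k(0)\|\to\infty$, $D^k(0,Tx_k)=o(x_k)$ and $\|Z^k(Tx_k)\|>x_k/2$. Replace the values unused by time $Tx_k$ with fixed sequences obeying the law of large numbers. The runs are unchanged up to that time and become regular, contradicting (22). □

Let $\eta=\{\eta_n\}$ range over the finitely many real sequences obtained by choosing an activity $i$, a coordinate of $(\xi_{i,n}-m_i,\Delta_{i,n}-\delta_i)$ and a sign. For $a>0$, define
$$B_\eta(t)=\sup_{0\le s\le t}\Big\{\sum_{n=N_i(s)+1}^{N_i(t)}(\eta_n-a)-a(t-s)\Big\},\qquad B(t)=1+\max_\eta B_\eta(t).$$

LEMMA 3. *Suppose that (B) holds. There are $a,C>0$ such that, in every run,*
$$\|Z(t)\|\le CB(t)\qquad\text{for all }t\ge2T\|Z(0)\|.$$

PROOF. Let $a\le\min\{1,\min_im_i/2\}$. The constants below do not depend on $a$. Fix $t$ and write $B=B(t)$. For $s\le t$ and $n_i=N_i(t)-N_i(s)$,
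$$\Big|\sum_{n=N_i(s)+1}^{N_i(t)}\eta_n\Big|\le B+a(n_i+t-s).\tag{23}$$

Suppose that $n_i\ge1$. Applying (23) from just before the last completion of $i$ shows that the last value drawn is at most $m_i+B+a(1+t-s)$. The other $n_i-1$ values sum to at most $t-s$. Another application of (23) gives $m_in_i\le C(B+t-s)+an_i$, so that $n_i\le C(B+t-s)$.

The left side of (23) is therefore at most $C(B+a(t-s))$. Each coordinate of a sum in $D(s,t)$ is the difference of two sums of this kind. Hence
$$D(s,t)\le C\big(B+a(t-s)\big),\qquad s\le t.\tag{24}$$

Now use the blocks (12), and let $s_k\le t<s_{k+1}$. If $y_{n+1}\le y_n/2$ for all $n<k$, then $t<2Ty_0$, which is excluded. So there is a last $l<k$ with $y_{l+1}>y_l/2$. Lemma 2 gives $y_l\le x_*+D(s_l,t)/\varepsilon$. By (21),
$$y_l+y_{l+1}\le C(1+D(s_l,t)).$$
From index $l+1$ to index $k$, the $y_n$ at least halve at each step. Using (24), we obtain
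$$t-s_l\le T(y_l+2y_{l+1})\le C_0\big(B+a(t-s_l)\big).$$
Choose $a\le1/(2C_0)$. Then $t-s_l\le2C_0B$, so $D(s_l,t)$ and $y_l$ are at most $CB$. The result follows from (21). □

From now on $a$ is fixed. The completion times may depend in a complicated way on the past of $\eta$. The next lemma gives a bound which is uniform over all such dependence. Put $M_\eta=\sup_{n\ge0}\sum_{k\le n}(\eta_k-a)$.

LEMMA 4. *There is a constant $C$ such that, for every initial state and every $x\ge0$,*
$$\limsup_{t\to\infty}\frac1t\int_0^t\mathbf I(B_\eta(s)>x)\,ds\le C\,\mathbf P(M_\eta>x)\qquad\text{a.s.}$$

PROOF. The process $B_\eta$ starts at zero. Between completions of $i$ it decreases at rate $a$ while positive. At the $n$th completion it moves from $w$ to $(w+\eta_n-a)^+$.

Let $V_0$ be an independent copy of $M_\eta$, and let $V_n=(V_{n-1}+\eta_n-a)^+$. This is Loynes' stationary ergodic solution of the Lindley recursion. By induction, $B_\eta\le V_{n-1}$ just before the $n$th completion.

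Put $f(w)=(w-x)^+$ and $X_n=f(V_n)-f(V_{n-1})$. The $n$th jump of $f(B_\eta)$ is at most $X_n^+$. Indeed, it is nonpositive if $\eta_n\le a$, and otherwise the bound follows from the convexity of $f$. Since $f(B_\eta(t))\ge0=f(B_\eta(0))$,
$$a\int_0^t\mathbf I(B_\eta(s)>x)\,ds\le\sum_{n\le\nu_i(t)}X_n^+.$$
We have $|X_1|\le|\eta_1-a|$, so $\mathbf EX_1=0$. Also, $X_1<0$ requires $V_0>x$. Thus
$$\mathbf EX_1^+=\mathbf EX_1^-\le\mathbf E|\eta_1-a|\ \mathbf P(M_\eta>x).$$
Since $\nu_i(t)/t\to1/m_i$ a.s., the ergodic theorem completes the proof. □

PROOF OF THEOREM 3. Lemmas 3 and 4, stationarity and Fatou's lemma give
$$\pi\big(\|Z\|>C(1+x)\big)\le C\sum_\eta\mathbf P(M_\eta>x).$$
If $\eta$ is bounded above, then $M_\eta$ has an exponential tail, by Lundberg's inequality. Otherwise $\eta_n=\xi_{i,n}-m_i$. Take independent exponential variables $E_n$ with mean $m_i+a/2$. Then
$$M_\eta\le\sup_n\sum_{k\le n}(\xi_{i,k}-E_k)+\sup_n\sum_{k\le n}(E_k-m_i-a).$$
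The first term is distributed as the stationary waiting time of a stable M/G/1 queue with service distribution $F_i$. The second has an exponential tail. By the Appendix, both tails are $\preceq\Psi$. This proves (i).

For (ii), it remains to prove the lower bound. Fix a class $k$. Without changing the law of $Q(\cdot)$, give each job its whole route on arrival. Mark the jobs which arrive after time 0 and whose routes contain $k$. Thin the marks independently so that their Poisson rate $\beta>0$ satisfies $\beta m_k<1$.

The discipline does not see residual service times. We may therefore take the first class $k$ service times of marked jobs, in the order in which these services begin, from a separate i.i.d. sequence. The only possible exception is the one service prescribed by $R_k(0)$.

Let $Q^*(t)$ be the number of jobs in the initially empty FIFO M/G/1 queue fed by the marked arrivals and this sequence. In the network, the $n$th service from the sequence begins no earlier than the $n$th marked arrival, and no earlier than the end of the previous such service. It proceeds at speed at most 1. By induction, it ends no earlier than in the M/G/1 queue. Hence $|Q(t)|\ge Q^*(t)-1$.

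As $t\to\infty$, $Q^*(t)$ converges in law to the number of Poisson arrivals during a stationary sojourn time [1]. If $W^*$ is the stationary waiting time, it follows that
$$\pi(|Q|>\beta x/2)\ge\tfrac12\mathbf P(W^*>x)$$
for large $x$. By the Appendix, $\mathbf P(W_k>x)\preceq\pi(|Q|>x)$. For an arrival activity, $W_i$ is exponential, so its tail is $\preceq\mathbf P(W_k>x)$. Summing over the activities proves (7).

For (iii), let $y=\|z\|\ge x_*$ and $D=D(0,Ty)$. By (9) and Chernoff's bound,
$$\mathbf P_z(D>w)\le Ce^{-cw}\qquad\text{for }w\ge\varepsilon y.$$
If $D\le\varepsilon y$, then $y_1\le y/2$ by Lemma 2. Otherwise $y_1\le CD$ by (21). Fix a sufficiently small $\theta\in(0,\min_i1/m_i)$. After increasing $x_*$, we have for $y\ge x_*$
$$\mathbf E_ze^{\theta(y_1-3y/4)}\le e^{-\theta y/4}+\mathbf E_z[e^{C\theta D};\ D>\varepsilon y]\le1.$$
Thus $\exp\{\theta y_n+\theta s_n/(4T)\}$, stopped when $y_n<x_*$, is a supermartingale. The hitting time $T_*$ of the finite set of configurations $\{|Q|\le x_*\}$ therefore satisfies $\mathbf E_ze^{\theta T_*/(4T)}\le e^{\theta\|z\|}$.

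This bound is integrable over exponential initial residuals, and each configuration has finitely many successors. So the return time of $Y$ to this finite set has an exponential moment. For an irreducible chain with bounded rates, this implies exponential ergodicity [11]. □

**3. Comments, examples and counterexamples.** In Examples 1 and 2 we compute the response. In both, $d_j(t)$ denotes the fluid amount of departures from queue $j$.

EXAMPLE 1. The Rybko–Stolyar network [19] has routes $1\to2$ and $3\to4$, each with Poisson arrivals of rate 1. One server handles classes 1 and 4, and the other handles classes 2 and 3. Classes 2 and 4 have preemptive priority.

Let classes 2 and 4 have the regularly varying service distribution $F$, with mean $m<1/2$. Let classes 1 and 3 have mean service time $\ell<m(1-m)$ and tails $o(\bar F)$. The fluid model is stable, since $\ell+m<1$ and $2m<1$ [9]. We show that
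$$\pi(Q_1>x)\sim\frac{H(x)}{(1-\ell)\,[(1-m)^\alpha-m^\alpha]}.\tag{25}$$

Consider a fluid path with $q(0)=0$ and $v=e_2$. If $d_1(t)=0$ for some $t>0$, non-idling forces $\tau_4(t)=t$, whereas $\tau_4(t)\le mt$. Hence $q_2=d_1>0$ on $(0,1]$. As long as $q_2>0$, class 3 is blocked, and
$$q(t)=\big(0,\ t-(t-1)^+/m,\ t,\ 0\big).$$
The path thus reaches $(0,0,u_0,0)$, where $u_0=1/(1-m)$.

Now restart the clock at a state $(0,0,u,0)$. Since $\tau_2(t)\le mt$, we have
$$q_4(t)\ge\big((1-m)/\ell-1/m\big)t>0$$
until $q_3$ empties. So class 1 is blocked at once, and remains blocked while $q_4>0$. During this period,
$$q_1=t,\qquad q_2=0,\qquad q_3=(u-(1/\ell-1)t)^+,\qquad q_3+q_4=u-(1/m-1)t.$$
The period ends at $(\gamma u,0,0,0)$, where $\gamma=m/(1-m)<1$. The two routes then exchange roles. The path reaches zero in finite time and stays there by stability. The response is therefore unique, and that to class 4 is its mirror image.

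Across the two responses, the graph of $q_1$ consists of one triangle of each height $u_0\gamma^n$, $n\ge0$, with slopes $1$ and $1-1/\ell$. A triangle of height $u$ contributes $u^\alpha/(1-\ell)$ to (6). Summation gives (25).

EXAMPLE 2. A server visits queues $1,\dots,K$ cyclically. It serves queue $j$ in FIFO order until that queue is empty or $k_j$ jobs have been served, and then takes a positive switchover time. Arrivals are Poisson with rates $\lambda_j>0$, and mean service times are $m_j$. Let $\sigma$ be the mean total switchover time in a cycle. Put
$$\rho_j=\lambda_jm_j,\qquad\rho=\sum_j\rho_j,\qquad\gamma_j=\lambda_j/k_j,$$
and assume the usual stability condition $\max_j\gamma_j<(1-\rho)/\sigma$.

Let the service and switchover times satisfy (4) with constants $c_j$ and $c'_j$, not all zero. Define
$$\Lambda=\sum_j\lambda_jc_j+\frac{1-\rho}\sigma\sum_jc'_j,\qquad n_*(t)=\max_{S\subseteq\{1,\dots,K\}}\frac{\big((1-\sum_{j\notin S}\rho_j)t-1\big)^+}{\sigma+\sum_{j\in S}k_jm_j}.$$
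We show that the stationary waiting time $\omega_j$ at queue $j$ satisfies
$$\mathbf P(\omega_j>x)\sim\alpha\Lambda H(x)\int_0^\infty\big[(t-n_*(t)/\gamma_j)^+\big]^{\alpha-1}dt.\tag{26}$$

The activities are the arrivals, services and switchovers. By (10), each switchover has rate $(1-\rho)/\sigma$. Let $n(t)$ be the fluid number of cycles. On any fluid path, $q_j=q_j(0)+\lambda_jt-d_j$. The function $k_jn-d_j$ starts at zero, is nondecreasing, and is constant on intervals where $q_j>0$. If $v=0$, then also
$$\sigma n(t)+\sum_jm_jd_j(t)=t.\tag{27}$$

At almost every $t$, with $S=\{j:q_j(t)>0\}$, we have $d_j'=k_jn'$ for $j\in S$ and $d'_j=\lambda_j$ otherwise. Hence
$$n'=\kappa_S:=\frac{1-\rho+\sum_{j\in S}k_jm_j\gamma_j}{\sigma+\sum_{j\in S}k_jm_j}.$$
This is a weighted mean of $(1-\rho)/\sigma$ and the $\gamma_j$, $j\in S$. So, for nonempty $S$,
$$\min_{j\in S}\gamma_j<\kappa_S<(1-\rho)/\sigma.$$
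The workload $\sum_jm_jq_j$ thus has derivative $\rho-1+\sigma\kappa_S<0$ while it is positive. Once it has vanished, all activities work at positive rates. This proves (B).

Now let $q(0)=0$ and $v=e_i$, where $i$ is a service or switchover. While $\tau_i<1$ we have $n=0$. This is immediate for a switchover. For a service at queue $j$, it follows from $d_j=0$ and $q_j>0$. Consequently no queue has departures up to time 1, and (27) holds with $(t-1)^+$ on the right.

Relabel the queues so that $\gamma_1\le\dots\le\gamma_K$. The reflection formula
$$q_j(t)/k_j=\sup_{s\le t}\{\gamma_j(t-s)-n(t)+n(s)\}$$
shows that $q_j/k_j$ is nondecreasing in $j$. Each queue stays empty after its first positive emptying time. Indeed, suppose this is true for queues $1,\dots,j-1$. Whenever $q_j$ is positive after that time, we have $S=\{j,\dots,K\}$ and $q'_j=k_j(\gamma_j-\kappa_S)<0$ almost everywhere. So $q_j$ cannot leave zero.

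It follows that $d_j=\min(k_jn,\lambda_jt)$. For $t\ge1$, therefore,
$$t-1=\min_S\Big\{\Big(\sigma+\sum_{j\in S}k_jm_j\Big)n(t)+t\sum_{j\notin S}\rho_j\Big\}.$$
The only solution is $n=n_*$. All these activities thus have the same response, $q_j(t)=(\lambda_jt-k_jn_*(t))^+$. By Theorem 2, $\pi(Q_j>\lambda_jx)$ is equivalent to the right side of (26).

Jobs leave queue $j$ in order of arrival, and later arrivals to that queue do not affect their sojourn times. By the distributional form of Little's law [17], $Q_j$ is then distributed as a Poisson process of rate $\lambda_j$ evaluated at an independent stationary sojourn time. Poisson concentration and regular variation show that the sojourn time has tail equivalent to $\pi(Q_j>\lambda_jx)$. The job's own service time has tail $o(H(x))$, so (26) follows.

EXAMPLE 3. Theorem 2(ii) needs some assumption about the response. Consider an M/G/1 queue with arrival rate $\lambda$ and service distribution $F$ of mean $m$, where $\lambda m<1/2$. When the queue is nonempty, let its speed be $r(Q)\in\{1/2,1\}$. Then (B) holds.

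Choose $x_k$ so that the intervals $[x_k/k,kx_k]$ are disjoint. Let the speed on the $k$th interval be 1 for even $k$ and $1/2$ for odd $k$. Along either subsequence, the proof of Theorem 2 applies with the response of a queue of constant speed $r$. It gives
$$\frac{\pi(Q>x_k)}{H(x_k)}\to\frac{(\lambda/r)^\alpha}{1-\lambda m/r}.$$
The limits for $r=1$ and $r=1/2$ differ, so the limit in (6) does not exist.

We close with two comments on scope. First, Theorem 3 uses (B), whereas Theorems 1 and 2 need only (A). The example of [15], in a model which allows zero service times, shows that a condition of type (A) does not give exponential tails. Second, we obtain exact constants only under regular variation, and only for queues which one long activity can fill. If $g$ vanishes on every response, (6) says only that $\pi(g(Q)>x)=o(H(x))$.

**Appendix.** We first justify (2). Along a regular sequence, (1) and $N_i\le\nu_i$ show that $O(x_k)$ values are drawn by time $x_kt$, and that their maximum is $o(x_k)$. Hence, locally uniformly in $t$,
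$$R_i^k(x_kt)=\big(R_i^k(0)-\Theta_i^k(x_kt)\big)^++o(x_k).$$
By (1) and (8), it follows that $m_iN_i^k(x_kt)=(\Theta_i^k(x_kt)-R_i^k(0))^++o(x_k)$. The scaled functions $\Theta_i^k$ are 1-Lipschitz. The Arzelà–Ascoli theorem and (8) now give subsequential convergence and (2).

We next compare geometric sums. Let $S_\theta$ be a sum of $N_\theta\ge1$ independent variables with distribution $G_i$, where $N_\theta$ is independent of them and $\mathbf P(N_\theta>n)=\theta^n$. If $\theta^l\le\theta'$, then $\lceil N_\theta/l\rceil$ is stochastically at most $N_{\theta'}$. Splitting the terms by their index modulo $l$ gives
$$\mathbf P(S_\theta>lx)\le l\,\mathbf P(S_{\theta'}>x).$$
By the Pollaczek–Khinchine formula [1], the M/G/1 queue with service distribution $F_i$ and load $\theta\in(0,1)$ has waiting time tail $\theta\,\mathbf P(S_\theta>x)$. Since $W_i$ is distributed as $S_{1/2}$, each of these two tails is $\preceq$ the other. Finally, $\mathbf P(W_i>n\epsilon)\ge(\bar G_i(\epsilon)/2)^n$ for every $\epsilon>0$, so $e^{-x}\preceq\mathbf P(W_i>x)$.
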